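\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defini}[theorem]{Definition}
\newtheorem{classical}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\pair}[1]{\langle #1,\partial_j\rangle}

\begin{document}

\title[Normal families and logarithmic forms]{Non-Archimedean normal families of maps to curves via logarithmic forms}
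\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rodr\'iguez V\'azquez characterized the algebraic curves of negative Euler characteristic, over a non-Archimedean field of residue characteristic zero, by the normality of the families of analytic maps into them. We give a short proof of this theorem, based on two estimates for pull-backs of logarithmic forms. It uses neither skeleta nor De Franchis' theorem. It also removes the assumption that the residue field is countable, and allows smooth sources of any dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The hyperbolicity of a complex curve can be read from its topology. Let $X$ be a smooth irreducible algebraic curve and $\bar X$ its smooth compactification. If $\bar X$ has genus $g$, the Euler characteristic of $X$ is $\chi(X)=2-2g-\#(\bar X\setminus X)$. The following form of Montel's theorem is classical; see \cite{Kob} for background.

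\begin{classical}\label{thm complex}
Let $X$ be a complex algebraic curve with $\chi(X)<0$, and $U$ a connected complex manifold. Every sequence of holomorphic maps $U\to X$ has a subsequence that converges locally uniformly, either to a map with values in $X$ or to a point of $\bar X\setminus X$.
\end{classical}

From now on $k$ is an algebraically closed field of residue characteristic zero, complete for a nontrivial non-Archimedean absolute value. Analytic spaces are those of Berkovich \cite{Berk,Berk2}. They are assumed good and Hausdorff, and algebraic curves are identified with their analytifications.

Over $k$, even a sequence of constant maps may converge to a map that is not analytic. Favre, Kiwi and Trucco \cite{FKT} therefore defined normality through pointwise convergence to a continuous map. They proved that maps from a domain of $\PP^{1,\an}$ to $\PP^{1,\an}\setminus\{0,1,\infty\}$ form a normal family. Rodr\'iguez V\'azquez treated affinoid targets in \cite{RVnormal}, and then obtained the analogue of Theorem~\ref{thm complex}, together with its converse, in \cite{RV}. Our purpose is to give a simpler proof of this last result, in the following form.

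\begin{thmx}\label{THM MAIN}
For a smooth irreducible algebraic curve $X$ over $k$, the three properties below are equivalent.
\begin{enumerate}
\item $\chi(X)<0$.
\item For every smooth, connected, boundaryless and $\sigma$-compact $k$-analytic space $U$, each sequence of analytic maps $f_n:U\to X$ has a subsequence converging pointwise to a continuous map $f_\infty:U\to\bar X$, whose image is either contained in $X$ or reduced to a point of $\bar X\setminus X$.
\item The same conclusion holds for every smooth connected boundaryless $k$-analytic curve $U$.
\end{enumerate}
\end{thmx}

The equivalence of i) and iii) is \cite[Theorem C]{RV}, where the residue field of $k$ is assumed to be countable. The results of \cite{RV} on the Cherry-Kobayashi semi distance are independent of that theorem, and we do not discuss them.

The proof in \cite{RV} rests on the structure theory of analytic curves. The source is cut into disks, annuli and star-shaped domains, and the targets are sorted by their nodes, punctures and reduction type. The various cases call on De Franchis' theorem for residue curves, a monomiality lemma from \cite{CTT}, potential theory \cite{Thuillier}, an equidistribution theorem \cite{Petsche} and the Montel theorem of \cite{RVnormal}. We quote none of these results. The only fact about analytic curves that we borrow is their paracompactness, which serves only to make iii) a special case of ii).

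\medskip

Our argument treats all curves with $\chi(X)<0$ at once. Put $D=\bar X\setminus X$. The hypothesis says that $\Omega^1_{\bar X}(D)$ is ample, so that $\bar X$ is embedded in a projective space by logarithmic pluricanonical forms $\omega_0,\dots,\omega_N$. The pull-backs $f^*\omega_i$ are homogeneous coordinates for a map $f:U\to X$, wherever they do not all vanish. We show that they are locally bounded, uniformly in $f$, and that $f$ takes its values in one of two fixed affinoid domains when they are small. In both situations we are left with sequences of bounded functions.

The upper bound adapts the use of the logarithmic derivative lemma in non-Archimedean Picard theorems, where the source is a disk or an annulus; see Cherry and Ru \cite{CR}, and \cite[Theorem 3.2]{HSX}. The second estimate expresses the absence of wild ramification in residue characteristic zero. It is close in spirit to the theory of K\"ahler seminorms and of the different function \cite{Temkin,CTT}. Both are proved directly below.

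\medskip

In \S\ref{section berko} we fix notation and deal with bounded functions, including a proof of the case of \cite[Theorem A]{RVnormal} that we need. The curves with $\chi(X)\ge0$ are handled in \S\ref{section converse}. The two estimates occupy \S\ref{section forms}, and Theorem~\ref{THM MAIN} is deduced from them in \S\ref{section proof}.

\section{Berkovich spaces and normal families}\label{section berko}

Throughout, $U$ is a smooth boundaryless $k$-analytic space of pure dimension $d$. We write $\bar\D^N$ for the closed unit polydisk and $\HH(y)$ for the complete residue field at a point $y$.

\subsection{Charts}

A \emph{chart} is a connected strictly affinoid domain $V\subset U$, together with functions $t_1,\dots,t_d\in\OO(V)$ bounded by $1$ whose differentials form a basis of $\Omega^1_V$. Every point has a basis of neighbourhoods consisting of charts. A connected strictly affinoid domain in a chart is regarded as a chart with the same coordinates.

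The algebra $\OO(V)$ is an integral domain. Its supremum norm $\|\cdot\|$ is thus equivalent to every residue norm \cite[Theorem 6.2.4/1]{BGR}. The derivations $\partial_1,\dots,\partial_d$ dual to the $dt_j$ are bounded operators on $\OO(V)$.

\subsection{The Shilov boundary}

For every $a\in\OO(V)$, the function $|a|$ attains its maximum on the Shilov boundary $\Gamma(V)$. This is a finite set, in bijection with the irreducible components of the reduction of $V$ \cite[Proposition 2.4.4]{Berk}. Given $\gamma\in\Gamma(V)$, lift a function on the reduction that vanishes identically on every component except that of $\gamma$. We obtain $u\in\OO(V)$ with $|u(\gamma)|=1$ and $|u|<1$ on the rest of $\Gamma(V)$. Hence
\begin{equation}\label{eq peak}
\lim_{n\to\infty}\|u^na\|=|a(\gamma)|\qquad\text{for all }a\in\OO(V).
\end{equation}
This yields a version of the logarithmic derivative lemma; compare \cite[Lemma 3.5.1]{Cherry} for annuli.

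\begin{lemma}\label{lemma log}
Let $V$ be a chart, $\gamma\in\Gamma(V)$, and let $C$ bound the operator norms of the $\partial_j$. A nonzero meromorphic function $h$ on $V$ has neither a zero nor a pole at $\gamma$, and satisfies $|\partial_jh(\gamma)|\le C\,|h(\gamma)|$.
\end{lemma}

\begin{proof}
As $h$ is a quotient of two elements of $\OO(V)$, we may assume that $h\in\OO(V)$. Ideals of $\OO(V)$ are closed, so multiplication by $h$ is an isomorphism of Banach spaces onto its image. Since $\|u^n\|=1$, equation \eqref{eq peak} gives $h(\gamma)\ne0$. Evaluating the identity $u^n\partial_jh=\partial_j(u^nh)-nu^{n-1}h\,\partial_ju$ at $\gamma$, we get
\[
|\partial_jh(\gamma)|\le C\max\{\|u^nh\|,|h(\gamma)|\}.
\]
It remains to let $n$ tend to infinity.
\end{proof}

\subsection{Normal families}

\begin{defini}
A sequence of maps is \emph{normal} on an open set $O$ if each of its subsequences has a further subsequence converging pointwise on $O$ to a continuous map.
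\end{defini}

By a diagonal extraction, a sequence that is normal on a neighbourhood of each point of a $\sigma$-compact open set $O$ is normal on $O$. Since $U$ is locally compact, the $\sigma$-compact open sets form a basis of its topology.

\begin{prop}\label{prop montel}
Suppose that $U$ is $\sigma$-compact, and let $h_n:U\to\bar\D^N$ be analytic maps.
\begin{enumerate}
\item The sequence $(h_n)$ is normal on $U$.
\item If $N=1$, and the $h_n$ have no zeros and converge pointwise to $h$, then $h^{-1}(0)$ is open.
\end{enumerate}
\end{prop}

By rescaling, i) applies to uniformly bounded maps to $\A^{N,\an}$. By choosing a closed immersion, it applies to maps into any strictly affinoid space.

Assertion i) is due to Rodr\'iguez V\'azquez \cite[Theorem A]{RVnormal}, after \cite{FKT}. For curves, ii) is derived in \cite{RV} from potential theory. The proof below gives both together. It borrows the descent to a countably generated field from Poineau \cite{Poineau}, and the continuity of tensor norms from Berkovich \cite[Lemma 5.2.6]{Berk}.

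We need one fact of linear algebra \cite[Propositions 2.6.2/3 and 2.7.2/3]{BGR}. Let $B$ be a Banach space over a complete nontrivially valued non-Archimedean field, having a dense subspace of at most countable dimension, and let $0<\theta<1$. Then $B$ has a \emph{$\theta$-orthogonal basis} $(b_i)$: every element is uniquely a convergent sum $\sum c_ib_i$, and its norm is at least $\theta\max|c_i|\,\|b_i\|$. Consequently, for any Banach space $L$, each $R\in B\hotimes L$ can be written $\sum b_i\otimes S_i$ with $\|b_i\|\,\|S_i\|\to0$, and
\begin{equation}\label{eq basis}
\theta\max_i\|b_i\|\,\|S_i\|\le\|R\|\le\max_i\|b_i\|\,\|S_i\|.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop montel}]
i) Fix $x\in U$ and a chart $V$ that is a neighbourhood of $x$. Since $U$ is boundaryless, there is a closed immersion $V\to\bar\D^M$ sending $x$ into the open unit polydisk \cite[\S2.5]{Berk}. Choose a closed polydisk $\Delta$ centred at $0$, of radius less than $1$, such that $V\cap\Delta$ is a neighbourhood of $x$. These choices do not depend on the sequence. It is therefore enough to find a subsequence that converges on $V\cap\Delta$ to a continuous map.

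Lift the components of $h_n$ to power series on $\bar\D^M$ whose coefficients are bounded independently of $n$. Let $k_0\subset k$ be the closure of a countable nontrivially valued subfield containing all these coefficients. As $n$ varies, each coefficient defines a bounded sequence in $k_0$. Let $E$ be the $k_0$-algebra generated by these sequences. It is separable for the uniform norm, so after a diagonal extraction the limit
\[
\|e\|:=\lim_n|e(n)|
\]
exists for all $e\in E$. Let $B$ be the separated completion of $E$ for this seminorm.

Let $L$ be a Banach space over $k_0$. For $R=\sum e_\nu\otimes\lambda_\nu$ in $E\otimes_{k_0}L$, put $R(n)=\sum e_\nu(n)\lambda_\nu$. We claim that the tensor seminorm of $R$ is given by
\begin{equation}\label{eq limit}
\|R\|=\lim_n\|R(n)\|.
\end{equation}
Indeed, $\limsup\|R(n)\|\le\max\|e_\nu\|\,\|\lambda_\nu\|$ for every way of writing $R$, so $\limsup\|R(n)\|\le\|R\|$. We may also write $R$ with the $\lambda_\nu$ forming a $\theta$-orthogonal family, and then
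\[
\liminf_n\|R(n)\|\ge\theta\max_\nu\|e_\nu\|\,\|\lambda_\nu\|\ge\theta\|R\|.
\]
Letting $\theta\to1$ proves the claim. By truncation, \eqref{eq limit} also holds for series $R=\sum e_\nu\otimes\lambda_\nu$ in $B\hotimes L$ with $e_\nu\in E$, $\sup_{\nu,n}|e_\nu(n)|<\infty$ and $\lambda_\nu\to0$.

Now let $P\in k[Y_1,\dots,Y_N]$. Expanding in monomials, we find that $P\circ h_n=R(n)$ for such a series $R$ with $L=\OO(\Delta)$; the monomials tend to $0$ because $\Delta$ has radius less than $1$. Write $R=\sum b_i\otimes S_i$, where $(b_i)$ is a $\theta$-orthogonal basis of $B$ and $S_i\in\OO(\Delta)$. For $y\in V\cap\Delta$, apply \eqref{eq basis} and \eqref{eq limit} to the image of $R$ in $B\hotimes\HH(y)$. We see that $|P(h_n(y))|$ converges, and that
\begin{equation}\label{eq sandwich}
\theta\max_i\|b_i\|\,|S_i(y)|\le\lim_n|P(h_n(y))|\le\max_i\|b_i\|\,|S_i(y)|.
\end{equation}
The right-hand side is continuous in $y$, since $\|b_i\|\,\|S_i\|\to0$. Letting $\theta\to1$ exhibits the middle term as a uniform limit of continuous functions. As $P$ is arbitrary, this means that $h_n$ converges pointwise on $V\cap\Delta$ to a continuous map.

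\smallskip

ii) Suppose that $h(x)=0$, and keep the notation above, with $P=Y_1$. Choose a chart $W\subset V\cap\Delta$ that is a neighbourhood of $x$. Since $|1/h_n|$ attains its maximum over $W$ on $\Gamma(W)$, we have $\min_{\Gamma(W)}|h_n|\le|h_n(x)|\to0$. Thus $h(\gamma)=0$ for some $\gamma\in\Gamma(W)$. By \eqref{eq sandwich} every $S_i$ vanishes at $\gamma$, hence on all of $W$ by Lemma~\ref{lemma log}. Using \eqref{eq sandwich} again, we get $h=0$ on $W$.
\end{proof}

\section{The case of non-negative Euler characteristic}\label{section converse}

\begin{prop}\label{prop converse}
If $\chi(X)\ge0$, there are a smooth connected boundaryless curve $U$ and analytic maps $f_n:U\to X$ such that no subsequence converges pointwise to a continuous map $U\to\bar X$.
\end{prop}

As in \cite{FKT,RV}, the examples are endomorphisms of algebraic groups. For elliptic curves, a remark on torsion points replaces equidistribution.

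\begin{proof}
If $\bar X$ has genus $0$, then $X$ contains a copy of $U=\A^{1,\an}\setminus\{0\}$. Take $f_n(z)=z^n$. The limit of $|f_n|$ takes exactly the values $0$, $1$ and $\infty$ on the connected space $U$, so no limit map is continuous.

Otherwise $X$ is an elliptic curve, with origin $o$. Take $U=X$ and let $f_n=[n!]$ be the multiplication by $n!$. A Weierstrass equation over the valuation ring $k^\circ$ provides an open neighbourhood $G$ of $o$ and a coordinate $z$ identifying $G$ with the open unit disk, in which $[q]$ is a series $qz+\cdots$ with coefficients in $k^\circ$ \cite[Chapter IV, \S\S1--2]{Silverman}. Since $|q|=1$ for every integer $q\ge1$, the map $[q]$ preserves $|z|$ on $G$. In particular $o$ is the only torsion point in $G$, and by translation the torsion points form a discrete subset of $X$. This subset is infinite and $X$ is compact, so it is not closed.

Let $f_\infty$ be the pointwise limit of a subsequence. It maps every torsion point to $o$. Conversely, suppose that $f_\infty(y)=o$. Then $f_n(y)\in G$ for some $n$, and $|z(f_l(y))|=|z(f_n(y))|$ for all $l\ge n$. This forces $f_n(y)=o$, so $y$ is a torsion point. Hence $f_\infty^{-1}(o)$ is not closed, and $f_\infty$ is not continuous.
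\end{proof}

\section{Pull-backs of logarithmic forms}\label{section forms}

Assume now that $\chi(X)<0$, and view $D=\bar X\setminus X$ as a reduced divisor. The line bundle $\Omega^1_{\bar X}(D)$ has degree $-\chi(X)>0$. Fix $m\ge1$ such that $\LL=\Omega^1_{\bar X}(D)^{\otimes m}$ is very ample.

Let $V$ be a chart and $f:V\to X$ an analytic map. A global section $\omega$ of $\LL$ is a regular $m$-differential on $X$, so we may set
\[
\pair{f^*\omega}:=(f^*\omega)(\partial_j,\dots,\partial_j)\in\OO(V),\qquad 1\le j\le d.
\]
Concretely, if $\omega=a\,(d\psi)^m$ locally, then $\pair{f^*\omega}=(a\circ f)\,\bigl(\partial_j(\psi\circ f)\bigr)^m$.

Denote by $x_g$ the Gauss point of $\PP^{1,\an}$. The connected components of its complement are the \emph{residue disks}, namely $\{|T|>1\}$ and the sets $\{|T-\alpha|<1\}$ with $\alpha\in k^\circ$.

\begin{prop}\label{prop estimates}
Let $V$ be a chart and $\omega$ a nonzero global section of $\LL$.
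\begin{enumerate}
\item The functions $\pair{f^*\omega}$ are bounded on $V$, uniformly over all analytic maps $f:V\to X$.
\item For every nonconstant rational function $\varphi$ on $\bar X$, there is $c>0$, depending only on $\omega$ and $\varphi$, with the following property. If $f:V\to X$ is analytic and $|\pair{f^*\omega}|<c$ on $V$ for all $j$, then $\varphi\circ f(V)$ is contained in a residue disk.
\end{enumerate}
\end{prop}

Part ii) comes from the next lemma. It is the only step of the forward implication that uses the residue characteristic.

\begin{lemma}\label{lemma gauss}
Let $V$ be a chart and $h:V\to\PP^{1,\an}$ an analytic map whose image contains $x_g$. Then there is $y\in V$ with $h(y)=x_g$ and $\max_j|\partial_jh(y)|\ge1$.
\end{lemma}

\begin{proof}
Shrinking $V$ around a preimage of $x_g$, we may assume that $h\in\OO(V)$. Let $K=\HH(x_g)$ be the completion of $k(T)$ for the Gauss norm. The fibre of $h$ over $x_g$ is a nonempty strictly $K$-affinoid space. By the Nullstellensatz, it contains a point $y$ such that $L=\HH(y)$ is finite over $K$. In $L$ we have $h(y)=T$.

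The derivation $\delta=d/dT$ satisfies $|\delta a|\le|a|$ on $k[T]$, hence on $k(T)$ and on $K$. Let us check that its extension to $L$ satisfies the same inequality. In residue characteristic zero, $L/K$ has no defect, by Ostrowski's theorem, and its residue extension is separable. As $|K^\times|$ is divisible, $L/K$ is unramified. Thus $L$ has an orthonormal basis $1,w,\dots,w^{q-1}$ over $K$, where the minimal polynomial $Q$ of $w$ has coefficients in $K^\circ$ and $|Q'(w)|=1$. Differentiating $Q(w)=0$ gives $|\delta w|\le1$. Therefore $|\delta a|\le|a|$ for all $a\in L$.

The map $a\mapsto\delta(a(y))$ is a bounded $k$-derivation $\OO(V)\to L$, so it factors through $\Omega^1_V$ \cite[\S3.3]{Berk2}. This gives the chain rule
\[
1=\delta(h(y))=\sum_j\partial_jh(y)\,\delta(t_j(y)).
\]
The lemma follows, because $|\delta(t_j(y))|\le|t_j(y)|\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop estimates}]
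i) Each closed point $p$ of $\bar X$ has a Zariski neighbourhood on which $\Omega^1_{\bar X}(D)$ is generated by $d\psi/\psi$, for a nonconstant rational function $\psi$. Indeed, if $z$ is a local parameter at $p$, take $\psi=z$ when $p\in D$, and $\psi=1+z$ otherwise. On this neighbourhood, $\omega=a\,(d\psi/\psi)^m$ with $a$ regular. Since the analytic space $\bar X$ is compact, there is a constant $A$ such that near each of its points $\omega$ has such an expression with $|a|\le A$.

We may assume that $f$ is not constant. Let $\gamma\in\Gamma(V)$, and use such an expression near $f(\gamma)$. Lemma~\ref{lemma log}, applied to the nonzero meromorphic function $\psi\circ f$, gives
\[
|\pair{f^*\omega}(\gamma)|=|a(f(\gamma))|\cdot\left|\frac{\partial_j(\psi\circ f)}{\psi\circ f}(\gamma)\right|^m\le AC^m.
\]
As $\pair{f^*\omega}$ is analytic on $V$, the same bound holds on all of $V$.

\smallskip

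ii) Write $(d\varphi)^m=b\,\omega$, with $b$ a rational function. The compact set $\varphi^{-1}(x_g)$ contains no rigid point, hence no pole of $b$. Choose $c>0$ such that $|b|\le1/c$ on this set. Suppose that $\varphi\circ f(V)$ contains $x_g$. Lemma~\ref{lemma gauss} then provides $y$ and $j$ with $f(y)\in\varphi^{-1}(x_g)$ and
\[
1\le|\partial_j(\varphi\circ f)(y)|^m=|b(f(y))|\cdot|\pair{f^*\omega}(y)|<1,
\]
which is absurd. The connected set $\varphi\circ f(V)$ thus avoids $x_g$.
\end{proof}

\section{Proof of Theorem \ref{THM MAIN}}\label{section proof}

A connected analytic curve is locally compact and paracompact \cite[Th\'eor\`eme 4.5.10]{Ducros}, hence $\sigma$-compact. So ii) implies iii). By Proposition~\ref{prop converse}, iii) implies i). It remains to prove that i) implies ii).

\subsection{Bounded homogeneous coordinates}\label{section coordinates}

Embed $\bar X$ in $\PP^{N,\an}$ by a basis $\omega_0,\dots,\omega_N$ of the global sections of $\LL$. Let $f_n:U\to X$ be analytic maps, and let $O$ be a $\sigma$-compact open subset of $U$ contained in a chart. Consider the analytic maps
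\[
F_{n,j}=\bigl(\pair{f_n^*\omega_0},\dots,\pair{f_n^*\omega_N}\bigr):O\to\A^{N+1,\an},\qquad1\le j\le d.
\]
If $\pi:\A^{N+1,\an}\setminus\{0\}\to\PP^{N,\an}$ denotes the projection, then
\begin{equation}\label{eq coordinates}
f_n=\pi\circ F_{n,j}\qquad\text{wherever }F_{n,j}\ne0.
\end{equation}
The $F_{n,j}$ are uniformly bounded by Proposition~\ref{prop estimates}~i). By Proposition~\ref{prop montel}~i), we may pass to a subsequence such that, for each $j$, the maps $F_{n,j}$ converge pointwise on $O$ to a continuous map $F_j$. The next lemma concerns this subsequence.

\begin{lemma}\label{lemma small}
Let $x\in O$, and let $\omega$ be a nonzero global section of $\LL$ such that $\pair{f_n^*\omega}(x)\to0$ for all $j$. Let $\varphi$ be a nonconstant rational function on $\bar X$. Then $x$ has a $\sigma$-compact open neighbourhood $O'$ such that, for each large $n$, the set $\varphi\circ f_n(O')$ lies in some residue disk.
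\end{lemma}

\begin{proof}
Let $c$ be given by Proposition~\ref{prop estimates}~ii). The function $\pair{f_n^*\omega}$ is a fixed linear form in $F_{n,j}$. Its absolute value thus converges to a continuous function, which vanishes at $x$. Choose a chart $W\subset O$ that is a neighbourhood of $x$ and on which these $d$ limits are less than $c$. For large $n$ we have $|\pair{f_n^*\omega}|<c$ on the finite set $\Gamma(W)$, hence on $W$. By Proposition~\ref{prop estimates}~ii), any $\sigma$-compact open neighbourhood $O'\subset W$ of $x$ will do.
\end{proof}

\subsection{Existence of a continuous limit}

We show that the subsequence of \S\ref{section coordinates} is normal near every $x\in O$.

Suppose first that $F_j(x)\ne0$ for some $j$. By \eqref{eq coordinates}, the maps $f_n$ converge pointwise to the continuous map $\pi\circ F_j$ on the open neighbourhood $\{F_j\ne0\}$ of $x$. The limit takes its values in $\bar X$, which is closed in $\PP^{N,\an}$.

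Suppose next that $F_j(x)=0$ for all $j$. Apply Lemma~\ref{lemma small} to $\omega_0$ and to any nonconstant $\varphi$. For each large $n$, the set $f_n(O')$ lies in $\{|\varphi|\le1\}$ or in $\{|\varphi|\ge1\}$. These two domains of $\bar X$ are strictly affinoid, being preimages of closed disks under a finite morphism. Hence $(f_n)$ is normal on $O'$, by Proposition~\ref{prop montel}~i).

As $O$ is $\sigma$-compact, the subsequence is normal on $O$. The initial sequence was arbitrary, so every sequence of analytic maps $U\to X$ is normal on $O$. Such sets $O$ cover the $\sigma$-compact space $U$. Every sequence therefore has a subsequence converging pointwise on $U$ to a continuous map $f_\infty:U\to\bar X$.

\subsection{Behaviour at the punctures}

Assume that $f_n\to f_\infty$ on $U$, and let $p\in D$. The set $f_\infty^{-1}(p)$ is closed and $U$ is connected, so it suffices to show that this set is open.

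Let $x$ be a point with $f_\infty(x)=p$. Choose $O\ni x$ and a subsequence as in \S\ref{section coordinates}. Since $\LL$ is very ample, it has nonzero sections $\omega$ and $\omega'$ such that $\omega/\omega'$ vanishes at $p$. Proposition~\ref{prop estimates}~i), applied to $\omega'$, shows that
\[
|\pair{f_n^*\omega}(x)|=\Bigl|\frac{\omega}{\omega'}(f_n(x))\Bigr|\cdot|\pair{f_n^*\omega'}(x)|\longrightarrow0.
\]
By the Riemann-Roch theorem, there is a nonconstant rational function $\varphi$ on $\bar X$ whose only zero is $p$. By Lemma~\ref{lemma small}, the set $\varphi\circ f_n(O')$ lies in a residue disk for large $n$. As $\varphi(f_n(x))\to0$, this disk is eventually $\{|T|<1\}$. Moreover $\varphi\circ f_n$ has no zeros, because $f_n$ omits $p$. Proposition~\ref{prop montel}~ii) now shows that $\varphi\circ f_\infty=0$ near $x$, that is, $f_\infty=p$ near $x$. \qed

\end{document}
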